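# On Symmetry and Inference in an Unknown Gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sufficient statistics of a spin model are products of spins, of arbitrary order. We show that they can be recovered exactly whenever there is a gauge, unknown to the observer, in which each spin takes part in at most $d$ interactions of total strength at most $\lambda$. For $n$ spins and weakest coupling $\alpha$, the optimal number of samples is $n\alpha^{-2}\exp\{2\lambda\log_2 d+O(\lambda+\ln^2 2d)\}$. The method looks for spin flips that become symmetries once the data are reweighted. For fixed $d,\lambda,\alpha$ and large enough $R\le 2^{\sqrt n}$, a variant uses $Rn$ samples and time $2^{O(n/\log\log R)}$, which matches the best known scaling for finding a single interaction. The results cover Ising models in a hidden gauge, minimally complex models with small components, and pairwise models with hubs.

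## 1. Introduction

In statistical mechanics, symmetry decides which terms a Hamiltonian may contain. If reversing a set of spins leaves the energy unchanged, every interaction that changes sign under that reversal is absent. In inference one would like to run this argument on data. Given $N$ independent observations of $\boldsymbol s\in\{\pm1\}^n$, the aim is to find the set $\mathcal M$ of nonzero couplings in

$$
P(\boldsymbol s)=\frac{e^{H(\boldsymbol s)}}{\mathcal Z},\qquad H=\sum_{\mu\in\mathcal M}g^\mu\phi^\mu,\qquad \phi^\mu=\prod_{i\in\mu}s_i . \tag{1}
$$

These operators are the sufficient statistics, from whose averages maximum entropy predicts all others. There are $2^{2^n-1}$ candidates for $\mathcal M$.

Gresele and Marsili [1] proposed to read symmetries off the frequencies with which states are observed. This narrows down the candidates, but need not single one out, and it generically finds no interaction when no state occurs twice.

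Two lines of research go further. The first starts from the fact that any $n$ independent operators can serve as the spins, a choice called a *gauge* [2]. De Mulatier and Marsili [3] argued that model selection should be gauge invariant, and carried it out for models that split into independent, fully connected components (see [4] for non-binary variables). Their exhaustive search for a gauge takes about $n2^n$ operations, as do related methods for independent component analysis over finite fields [5,6]. For large $n$ they turn to heuristics.

The second line gives guarantees for general interaction structures, but only in the observed variables [7–9]. For interactions of order at most $t$ and total strength at most $\lambda$ on each observed spin, the methods of [7,9] use $e^{O(\lambda t)}\log n$ samples and time $n^{O(t)}$. A change of gauge can make both $t$ and $\lambda$ proportional to $n$, and then these bounds exceed the number of states.

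Here we obtain gauge invariance and guarantees together. We assume only that the model is sparse in *some* gauge, and we recover its interactions and such a gauge from a number of samples linear in $n$, which is optimal. We know of no earlier guarantee for this class. The main step is a quantitative form of the symmetry argument: if reweighted data are nearly symmetric under a flip, then the weights nearly cancel every coupling that changes sign under that flip. The flip may be arbitrary, so the gauge need not be known in advance. It can be found afterwards by linear algebra.

## 2. Background

### 2.1. Operators and Flips

Write $s_i=(-1)^{x_i}$ and identify subsets of spins with vectors in $\mathbb F_2^n$, so that $\phi^\mu=(-1)^{\mu\cdot x}$ and $\phi^\mu\phi^\nu=\phi^{\mu+\nu}$. Let $\mathcal O_t$ be the set of operators of order at most $t$, including the constant. Then $|\mathcal O_{jt}|\le|\mathcal O_t|^j$, and $|\mathcal O_t|=2^n$ for $t\ge n$. We write $\langle f\rangle$ for the average under $P$ and $\overline f$ for the sample average. The *bias* of $\mu$ is $|\langle\phi^\mu\rangle|$.

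For $p=\sum_\mu p^\mu\phi^\mu$, set $\|p\|_1=\sum_\mu|p^\mu|$ and $\|p\|_{\max}=\max_\mu|p^\mu|$. We shall use

$$
|p(x)|\le\|p\|_1,\qquad \|pq\|_1\le\|p\|_1\|q\|_1,\qquad \|e^p\|_1\le e^{\|p\|_1}.
$$

A *flip* $w\in\mathbb F_2^n$ is the map $x\mapsto x+w$. An operator $\mu$ is *$w$-odd* if $\mu\cdot w=1$ and *$w$-even* otherwise. A function is $w$-odd or $w$-even if all its operators are. Let $\mathcal M_w$ be the set of $w$-odd interactions, and let $h_w$ be the $w$-odd part of $H$. Since $e^{-h_w}P$ is invariant under $w$,

$$
\langle f e^{-h_w}\rangle=0\qquad\text{for every $w$-odd } f. \tag{2}
$$

For single-spin flips, this identity is the basis of interaction screening [10].

### 2.2. Models That Are Sparse in Some Gauge

Fix an integer $d\ge1$ and $\lambda>0$. Call a flip $v$ *light* if $|\mathcal M_v|\le d$ and $\|h_v\|_1\le\lambda$. We study the class

$$
\mathcal C_t(d,\lambda)=\{\text{models with }\mathcal M\subseteq\mathcal O_t\text{ whose light flips span }\mathbb F_2^n\}.
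$$

A gauge transformation maps $x\mapsto Ax$, $v\mapsto Av$ and $\mu\mapsto A^{-\top}\mu$, with $A$ invertible. It preserves $\mu\cdot v$, so $\mathcal C_n(d,\lambda)$ is gauge invariant. It consists exactly of the models for which, in some gauge, each spin is in at most $d$ interactions of total strength at most $\lambda$. If all nonzero couplings have magnitude at least $\alpha$, the bound on $\|h_v\|_1$ already implies $|\mathcal M_v|\le\lambda/\alpha$.

Throughout, $P\in\mathcal C_t(d,\lambda)$. For the analysis we fix a basis of light flips and call its members *basis flips*. The observer knows $d$, $\lambda$ and $t$, but not this basis. Three constants will recur:

$$
G=(2d\cosh\lambda)^{2\lfloor\log_2 2d\rfloor},\qquad
\Gamma=(1+2\lambda)^2e^{4\lambda}G,\qquad
\kappa=\frac{e^{-3\lambda}}{2d(1+2\lambda)G}. \tag{3}
$$

None of them depends on $n$ or on the order $t$.

## 3. From Symmetries of Reweighted Data to Couplings

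### 3.1. A Wrong Guess Leaves a Visible Asymmetry

A *trial field* is a function $\theta$ with at most $d$ terms, all in $\mathcal O_t$, and $\|\theta\|_1\le\lambda$. By Equation (2), reweighting by $e^{-\theta}$ makes $w$ a symmetry when $\theta=h_w$. We need a stable converse. Its first ingredient, proved in Appendix A, is that a function with few terms cannot be small under $P$ unless its coefficients are small.

**Lemma 1.** *If $p$ has at most $K$ terms, then* $\|p\|_{\max}\le(K\cosh\lambda)^{\lfloor\log_2K\rfloor}\langle p^2\rangle^{1/2}$.

The converse follows by playing the tested flip against a basis flip.

**Lemma 2.** *Let $w$ be any flip, $\theta$ a $w$-odd trial field, and $\mu$ a $w$-odd operator with $g^\mu\ne\theta^\mu$. Take a basis flip $v$ with $\mu\cdot v=1$. Let $p$ be the part of $H-\theta$ that is odd under both $v$ and $w$, let $u$ be the $w$-even part of $h_v$, and put $W=e^{-u-\theta}$. Then*

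$$
\langle pW\rangle\ge\frac{\langle p^2W\rangle}{1+2\lambda},\qquad
\langle p^2W\rangle\ge\frac{e^{-2\lambda}}{G}\|p\|_{\max}^2 . \tag{4}
$$

*Moreover, some $w$-odd $\nu$ in the span of $\mathcal M_v$ and the operators of $\theta$ satisfies*

$$
|\langle\phi^\nu e^{-\theta}\rangle|\ge\kappa\,|g^\mu-\theta^\mu| . \tag{5}
$$

*Proof.* The function $p$ has at most $2d$ terms and $\|p\|_1\le2\lambda$. The function $u$ has at most $d$ terms and $\|u\|_1\le\lambda$. Hence $e^{-2\lambda}\le W\le e^{2\lambda}$.

Since $\theta$ is $w$-odd, the $v$-odd part of $H-\theta$ is $u+p$. The measure $We^{-p}P$ is therefore invariant under $v$, and $\langle pWe^{-p}\rangle=0$. Using $y(1-e^{-y})\ge y^2/(1+|y|)$, we find

$$
\langle pW\rangle=\langle W\,p\,(1-e^{-p})\rangle\ge\frac{\langle p^2W\rangle}{1+2\lambda}.
$$

The second inequality in (4) is Lemma 1 with $K=2d$.

Finally, $pe^{-u}$ is a combination of $w$-odd operators in the stated span, with $\|pe^{-u}\|_1\le2de^\lambda\|p\|_{\max}$. Expanding $\langle pe^{-u}e^{-\theta}\rangle$ in these operators and applying (4), one of them has $|\langle\phi^\nu e^{-\theta}\rangle|\ge\kappa\|p\|_{\max}$. This gives (5), because $p^\mu=g^\mu-\theta^\mu$. ∎

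Nothing was assumed about $w$. It may reverse half of the spins and change the sign of any number of interactions.

Both of our estimators use Lemma 2 in the same way. Fix an accuracy $0<\eta\le1$ and a mesh $\xi\le\eta$. A *grid* function has coefficients in $\xi\mathbb Z$, and rounding to the grid is always toward zero. The estimator accepts certain pairs $(w,\theta)$, where $\theta$ is a $w$-odd grid trial field. We shall arrange that, with high probability:

- **(A)** For every basis flip $v$, the pair consisting of $v$ and the rounding of $h_v$ is accepted.
- **(B)** If $(w,\theta)$ is accepted, then $|g^\mu-\theta^\mu|\le\eta$ for every $w$-odd $\mu$.

Set $\hat g^\mu=\theta^\mu$ for any accepted $\theta$ that contains $\mu$, and $\hat g^\mu=0$ if there is none. In the first case (B) applies. In the second, (A) gives $|g^\mu|<\xi$, since $\mu$ is odd under some basis flip. Hence

$$
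\max_{\mu\ne0}|\hat g^\mu-g^\mu|\le\eta . \tag{6}
$$

If all nonzero couplings have magnitude at least $\alpha\le1$, take $\eta=\alpha/3$. Then $\hat{\mathcal M}=\{\mu:|\hat g^\mu|>\alpha/2\}$ equals $\mathcal M$.

A sparse gauge is recovered as well. By (A), the accepted flips span $\mathbb F_2^n$. By (B), each of them has $|\mathcal M_w|\le d$ and $\|h_w\|_1\le\lambda+d\eta$.

This also solves the Bayesian selection problem posed in [1], for every prior supported on such models. If the error probability is at most $\delta$, the posterior probability of $\hat{\mathcal M}$ has mean at least $1-\delta$. By Markov's inequality, $\hat{\mathcal M}$ is then the most probable model with probability at least $1-2\delta$.

### 3.2. The Number of Samples

The first estimator tests all pairs $(w,\theta)$ against the asymmetry in Equation (4). It is defined and analyzed in Appendix B.

**Theorem 1.** *There is an estimator that achieves (A), (B) and hence (6), with probability at least $1-\delta$, for every model in $\mathcal C_t(d,\lambda)$, provided that*

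$$
N\ge\frac{64\,\Gamma}{\eta^2}\left[4d\ln\frac{257\,\Gamma^2|\mathcal O_t|}{\eta^2}+\ln\frac2\delta\right].
$$

The following lower bound, proved in Appendix C, holds even when the gauge is known.

**Theorem 2.** *Let $r=\lfloor\log_2d\rfloor$ and $0<\alpha\le\min(1,\lambda/2)/d$. Suppose that $M=\sum_{j=1}^{t-r}\binom{n-r}{j}\ge16$. An estimator that finds $\mathcal M$ with probability at least $1/2$, for every model in $\mathcal C_t(d,\lambda)$ whose nonzero couplings have magnitude at least $\alpha$, needs*

$$
N\ge\frac{e^{(2\lambda-4)r}}{8\alpha^2}\ln M .
$$

Now take $t=n\ge2r+5$ and $e^{-n}\le\alpha\le\min(1,\lambda/2)/d$. Then $\ln M\ge(n/2)\ln2$, while $\ln\Gamma\le2\lambda\log_2d+O(\lambda+\ln^22d)$. The smallest sample size that allows exact recovery with probability $2/3$ is therefore

$$
\boxed{\;N^*=\frac n{\alpha^2}\exp\Big\{2\lambda\log_2d+O\big(\lambda+\ln^22d\big)\Big\}\;} \tag{7}
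$$

with an absolute constant in the error term. The dependence on $n$ and $\alpha$ is exact for fixed $d,\lambda$, and so is the coefficient of $\lambda\log_2d$ when $\lambda\gg\ln d\gg1$. The order $t$ in the exponent of earlier bounds has been replaced by $\log_2d$. The same formula holds whether or not the gauge is known.

### 3.3. Finding the Flips

The exhaustive search behind Theorem 1 can be avoided. With $\theta=0$, Equation (5) implies that each interaction is a product of at most $d$ strongly biased operators. There are only polynomially many such operators, by the following form of an observation of Santha and Vazirani [11] (Appendix A).

**Lemma 3.** *For every even $k\ge e^{2\lambda}\ln2n$, we have $\sum_\nu\langle\phi^\nu\rangle^k\le2$.*

This leads to our second estimator. Set

$$
\xi=\frac{\kappa\eta e^{-\lambda}}{3d},\qquad \epsilon=\frac{\kappa\xi}2,\qquad \tau=2de^\lambda\xi .
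$$

1. List $\mathcal L=\{\nu\in\mathcal O_{3dt}:|\overline{\phi^\nu}|\ge\epsilon\}$.
2. Form all grid trial fields whose operators lie in the span of some $d$ or fewer members of $\mathcal L$.
3. For each such $\theta$, accept $(w,\theta)$ whenever $w$ solves the linear system over $\mathbb F_2$

$$
\begin{aligned}
\mu\cdot w&=1&&\text{for all operators $\mu$ of }\theta,\\
\nu\cdot w&=0&&\text{for all }\nu\in\mathcal O_{2dt}\text{ with }\big|\overline{\phi^\nu e^{-\theta}}\big|\ge\tau .
\end{aligned}
$$

The flips are obtained by Gaussian elimination and are never enumerated. Running times below count arithmetic operations.

**Theorem 3.** *(i) If $N\ge8\epsilon^{-2}\,[\,3d\ln|\mathcal O_t|+\ln(2/\delta)\,]$, then with probability at least $1-\delta$ this estimator achieves (A), (B) and (6). On the same event, for fixed $d,\lambda,\eta$, Steps 2 and 3 take time $N\,\mathrm{poly}(n)$, where the polynomial does not depend on $t$.*

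*(ii) Fix $d,\lambda,\eta$ and let $t=n$. There is $R_0$ such that, for $R_0\le R\le2^{\sqrt n}$ and $N=\lceil Rn\rceil$, a randomized implementation achieves (A), (B) and (6) in total time*

$$
2^{O(n/\log\log R)}
$$

*with probability at least $1-3e^{-n}$. The implied constant depends only on $d,\lambda,\eta$.*

The proofs are in Appendices D and E. For every $\gamma>0$, time $2^{\gamma n}$ is thus attainable with $O(n)$ samples. With $n^2$ samples the time is $2^{O(n/\log\log n)}$, and with $n2^{\sqrt n}$ samples it is $2^{O(n/\log n)}$. For fixed $t$, Step 1 can be done by enumeration and the whole procedure is polynomial.

Finding a single interaction of unknown order already amounts to learning a parity with noise [7,12]. The last two running times match, up to the constant in the exponent, those of Lyubashevsky [13] and of Blum, Kalai and Wasserman [14] for that problem, which remain the best known [15]. Conversely, Appendix E shows that an algorithm for noisy parity that is polynomial in $n$ and in the inverse bias would make our problem polynomial too.

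## 4. Illustrative Examples

### 4.1. Four Spins

Let $H=J\sum_{i<j}s_is_j+Ks_1s_2s_3s_4$. As noted in [1], the symmetries of the frequencies cannot tell $K=0$ from $K\neq0$. Reweight instead with $\theta=Js_1(s_2+s_3+s_4)$. Summing over $s_1$ gives

$$
\frac{\langle s_1s_2s_3s_4\,e^{-\theta}\rangle}{\langle e^{-\theta}\rangle}=\tanh K .
$$

Reversing $s_1$ is therefore a symmetry of the reweighted distribution exactly when the four-body term is absent.

### 4.2. Models in a Hidden Gauge

Take an Ising model with bounded degree and bounded couplings, and observe it through an unknown invertible matrix over $\mathbb F_2$. If the matrix is uniformly random, each bond becomes an operator of order about $n/2$, and a typical observed spin is in about half of all the interactions. Yet $d$ and $\lambda$ are unchanged, so $O(n)$ samples determine the model at any fixed temperature. If the graph is connected, the model need not have independent components in any gauge, which places it beyond the factorized families of [3,5].

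Those families are covered when their components are small. A minimally complex model [3] with components of rank at most $\ell$ lies in $\mathcal C_n(d,\lambda)$ with $d=2^{\ell-1}$ and $\lambda=d\max|g^\mu|$. The case $\ell=1$ is binary independent component analysis. For sources with biases bounded away from $0$ and $1$, Theorem 3 replaces the exponential cost in [5,6] by a subexponential one.

### 4.3. Pairwise Models with Hubs

The choice of gauge matters even for $t=2$. Represent a pairwise model by its graph, with an extra vertex $0$ joined to each spin that has a field. The interactions odd under $w$ are the edges of the cut around $w$.

Suppose that no two vertices are joined by more than $d$ edge-disjoint paths. The Gomory–Hu theorem [16] gives a tree on the $n+1$ vertices such that deleting any tree edge defines a cut of the graph with at most $d$ edges. Root this tree at $0$. The corresponding $n$ flips are the vertex sets of the subtrees, and these are linearly independent. Hence the model is in $\mathcal C_2(d,\,d\max|g^\mu|)$.

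For fixed $d$ and couplings bounded above and below in magnitude, Theorem 3 recovers the graph from $O(\log n)$ samples in polynomial time, however large the degrees are. Trees without fields have $d=1$, so this contains the classical case of [17]. It needs no decay of correlations, in contrast with the local separation approach to graphs of large degree [18].

### 4.4. The Under-Sampled Regime

In a sparse gauge, each value of a spin has conditional probability at most $(1+e^{-2\lambda})^{-1}$. The probability that any state is observed twice is thus at most $N^2(1+e^{-2\lambda})^{-n}$. For every model of the class, at fixed $\lambda$, the frequency method of [1] remains in its deep under-sampling limit until $N$ is exponential in $n$. Exact recovery by Theorems 1 and 3 takes place far inside that regime.

## 5. Conclusions

Frequencies of states are uninformative when samples are few, but symmetries of reweighted averages are not. They determine the sufficient statistics of every spin model that is sparse in some gauge, with a number of samples proportional to $n$ and in subexponential time.

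Some limitations remain. Equation (7) leaves a factor $e^{O(\lambda+\ln^22d)}$ undetermined. Its $\ln^2 2d$ term comes from Lemma 1, and makes our sample bound quasi-polynomial for dense models with $d\sim n$. The fast estimator has a larger constant in front of $\lambda\log_2 d$ in the exponent, and its polynomial running times have high degree. Our results are theoretical, and we have not tested either estimator on data. A practical version might apply Step 3 to the biased operators found by the heuristics of [3].

## Appendix A. Proofs of Lemmas 1 and 3

**Lemma 1.** We use a halving argument in the spirit of the partial identification method of Wigderson and Yehudayoff [19]. For a basis flip $v$, split $p=p_++p_-$ into its even and odd parts. Conditioned on the pair $\{x,x+v\}$, the state $x$ has probability $(1+b)/2$, where $b=\tanh h_v(x)$. The conditional mean of $p^2$ is

$$
p_+^2+p_-^2+2b\,p_+p_-\ \ge\ (1-b^2)\max(p_+^2,p_-^2),
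$$

with $p_\pm$ evaluated at $x$. Hence $\langle p_\pm^2\rangle^{1/2}\le\cosh\lambda\,\langle p^2\rangle^{1/2}$.

Put $F(K)=(K\cosh\lambda)^{\lfloor\log_2K\rfloor}$ and argue by induction, the case $K=1$ being clear. For each basis flip, designate as the *minority* one of the two parts that has at most $K/2$ terms. By induction, each coefficient that occurs in some minority part has magnitude at most $\cosh\lambda\,F(\lfloor K/2\rfloor)\langle p^2\rangle^{1/2}$.

Any two distinct operators have opposite parity under some basis flip. So at most one operator $\nu$ of $p$ is in no minority part, and for it the triangle inequality gives

$$
|p^\nu|\le\langle p^2\rangle^{1/2}+\sum_{\mu\ne\nu}|p^\mu|
\le K\cosh\lambda\,F(\lfloor K/2\rfloor)\,\langle p^2\rangle^{1/2}.
$$

Since $K\cosh\lambda\,F(\lfloor K/2\rfloor)\le F(K)$, the lemma follows. ∎

**Lemma 3.** The sum is gauge invariant, so let the basis flips be the single-spin flips. The mean of $s_j$ given all other spins, and hence given $s_1,\dots,s_{j-1}$, has magnitude at most $\tanh\lambda$.

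Take $k$ independent configurations. Given their first $j-1$ spins, the product of their $j$-th spins has mean at most $\tanh^k\lambda$. The probability that all $n$ products equal $1$ is therefore at most $2^{-n}(1+\tanh^k\lambda)^n$. By Fourier inversion, this probability is $2^{-n}\sum_\nu\langle\phi^\nu\rangle^k$.

Finally, $\tanh\lambda\le1-e^{-2\lambda}$ gives $\tanh^k\lambda\le1/(2n)$, and $(1+1/2n)^n<2$. ∎

## Appendix B. The Sample Bound

Set

$$
a=\frac{e^{-2\lambda}}{8(1+2\lambda)},\qquad \Delta=\frac{\eta^2}{64\,\Gamma},\qquad \xi=\frac\Delta d .
$$

A *probe* for $w$ is a pair of functions $(p,u)$ with operators in $\mathcal O_t$, such that:

- $p$ is $w$-odd, has at most $2d$ terms, and $\|p\|_1\le2\lambda$;
- $u$ is $w$-even, has at most $d$ terms, and $\|u\|_1\le\lambda$.

For a trial field $\theta$, put $Y=a\,p\,e^{-u-\theta}$, so that $|Y|\le1/8$. The estimator accepts $(w,\theta)$ if $\overline{Y-Y^2}\le3\Delta$ for every grid probe for $w$.

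*Concentration.* For $|y|\le1/8$ we have $e^{y-y^2}\le1+y$ and $e^{-y+y^2}\le1-y+2y^2$. Applying Markov's inequality to $\exp(\pm N\,\overline{Y-Y^2})$ shows that

$$
\langle Y-2Y^2\rangle-\Delta<\overline{Y-Y^2}<\langle Y\rangle+\Delta \tag{8}
$$

fails with probability at most $2e^{-N\Delta}$. There are at most $[\,|\mathcal O_t|(1+4\lambda/\xi)\,]^{4d}$ grid triples $(\theta,p,u)$. Since $\lambda d\le\Gamma$ and $\eta\le1$, we have $1+4\lambda/\xi\le257\,\Gamma^2/\eta^2$. For $N$ as in Theorem 1, Equation (8) thus holds for all triples with probability at least $1-\delta$. Assume that it does.

*Property (A).* Let $\theta$ be the rounding of $h_v$, and let $(p,u)$ be a grid probe for $v$. By Equation (2), $\langle pe^{-u-h_v}\rangle=0$. Replacing $h_v$ by $\theta$ changes $Y$ by at most $d\xi/8$, so $\langle Y\rangle\le\Delta$. By (8), the pair is accepted.

*Property (B).* Suppose that $|g^\mu-\theta^\mu|>\eta$ for some $w$-odd $\mu$, and take the probe of Lemma 2. Then $Y=apW$ and

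$$
\langle Y^2\rangle\le a^2e^{2\lambda}\langle p^2W\rangle=\frac{a\langle p^2W\rangle}{8(1+2\lambda)}.
$$

Equation (4) gives

$$
\langle Y-2Y^2\rangle\ge\frac34\,\frac{a\langle p^2W\rangle}{1+2\lambda}\ge\frac{3\eta^2}{32\,\Gamma}=6\Delta .
$$

Rounding $p$ and $u$ changes $Y$ by at most $3d\xi/8$, and hence changes $Y-2Y^2$ by less than $\Delta$. By (8), the rounded probe has $\overline{Y-Y^2}>4\Delta$, so the pair is rejected. ∎

## Appendix C. The Lower Bound

As in [20], we hide weak couplings behind nearly frozen spins. Put $b=\lambda-d\alpha$, so that $b\ge\max(\alpha,\lambda-1)$. For each of the $M$ nonempty sets $S\subseteq\{r+1,\dots,n\}$ with $|S|\le t-r$, let

$$
H_S=H_0+\alpha\,\phi^S\prod_{j=1}^r(1+s_j),\qquad H_0=-b\sum_{j=1}^rs_j .
$$

A spin in $S$ is in $2^r\le d$ interactions of total strength $2^r\alpha\le\lambda$. A spin $j\le r$ is in $1+2^{r-1}\le d$ interactions of total strength $b+2^{r-1}\alpha\le\lambda$. These models thus belong to the class, and their interaction sets are distinct.

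Let $E$ be the event $s_1=\dots=s_r=1$. Put $q=P_0(E)=(1+e^{2b})^{-r}$ and $c=2^r\alpha\le1$. Then

$$
\frac{P_S}{P_0}=\frac{e^{c\,\phi^S\mathbf 1_E}}{z},\qquad z=1+q(\cosh c-1)\ge1,
$$

and so $D_{\rm KL}(P_S\|P_0)\le qc\sinh c\le2qc^2$. Fano's inequality, with $S$ uniform, requires

$$
2qc^2N\ge\tfrac12\ln M-\ln2\ge\tfrac14\ln M .
$$

Theorem 2 follows from $1/(qc^2)=\alpha^{-2}[(1+e^{2b})/4]^r\ge\alpha^{-2}e^{(2\lambda-4)r}$. ∎

## Appendix D. Correctness of the Fast Estimator

By Hoeffding's inequality, for $N$ as in Theorem 3(i), with probability at least $1-\delta$,

$$
\big|\overline{\phi^\nu}-\langle\phi^\nu\rangle\big|\le\epsilon/2\qquad\text{for all }\nu\in\mathcal O_{3dt}. \tag{9}
$$

Assume this. For any trial field, $e^{-\theta}$ is a combination of operators in the span of those of $\theta$, and $\|e^{-\theta}\|_1\le e^\lambda$. For $\nu\in\mathcal O_{2dt}$, the two averages of $\phi^\nu e^{-\theta}$ therefore differ by at most $e^\lambda\epsilon/2$. Note also that $\epsilon\le\xi/2$.

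*Property (A).* For a basis flip $v$, let $V$ be the span of $\mathcal L\cap\operatorname{span}\mathcal M_v$. It is spanned by at most $d$ members of $\mathcal L$.

Suppose that some $\mu\in\mathcal M_v$ with $|g^\mu|\ge\xi$ is outside $V$. Choose $w$ orthogonal to $V$ with $\mu\cdot w=1$. Lemma 2, with $\theta=0$, gives a $w$-odd $\nu\in\operatorname{span}\mathcal M_v$ with bias at least $\kappa\xi=2\epsilon$. By (9), $\nu\in\mathcal L$, so $\nu\in V$. This contradicts $\nu\cdot w=1$.

The rounding $\theta$ of $h_v$ is therefore formed in Step 2. For every $v$-odd $\nu\in\mathcal O_{2dt}$, Equation (2) gives

$$
\big|\overline{\phi^\nu e^{-\theta}}\big|\le e^\lambda d\xi+e^\lambda\epsilon/2<\tau .
$$

Hence $w=v$ solves the system in Step 3.

*Property (B).* If $(w,\theta)$ is accepted, every $w$-odd $\nu\in\mathcal O_{2dt}$ satisfies

$$
|\langle\phi^\nu e^{-\theta}\rangle|<\tau+e^\lambda\epsilon/2\le3de^\lambda\xi=\kappa\eta .
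$$

The operator in Equation (5) lies in $\mathcal O_{2dt}$, so (B) follows.

*Running time.* Let $k_0$ be the least even integer that is at least $e^{2\lambda}\ln2n$. By (9) and Lemma 3,

$$
|\mathcal L|\le2(2/\epsilon)^{k_0}=n^{O(1)}.
$$

Step 2 forms at most $|\mathcal L|^d\,2^{d^2}(1+2\lambda/\xi)^d$ trial fields. Since $\tau\ge e^\lambda\epsilon$, each $\nu$ that enters Step 3 is the sum of a member of $\mathcal L$ and an element of the span of the operators of $\theta$. It thus suffices to compute $2^d|\mathcal L|$ sample averages and to perform one Gaussian elimination for each $\theta$. ∎

## Appendix E. Listing the Biased Operators

We use the following result of Blum, Kalai and Wasserman ([14], proof of Theorem 2). Consider uniformly random examples in at most $n$ bits, labelled by an unknown parity, with each label flipped independently with a probability at most $(1-\rho)/2$. For every integer $b\ge1$, the parity can be found with probability at least $3/4$ from $M$ examples in $T$ steps, where $M$ and $T$ are polynomial in $n$, $2^{n/b}$ and $\rho^{-2^b}$.

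In particular, this recovers $\mu\ne0$ from samples of

$$
U_{\mu,c}(y)=2^{-n}\big(1+c\,\phi^\mu(y)\big),\qquad c\ge\rho .
$$

Indeed, for $i\in\mu$, the bit $y_i$ is a noisy parity of the other bits, which are uniform, and all $n$ choices of $i$ can be tried.

We manufacture such samples from the dataset. Summing resampled observations is an idea of Lyubashevsky [13]. Isolating one Fourier coefficient with a random subspace is an idea of Feldman, Gopalan, Khot and Ponnuswami [21]. Lemma 3 is what allows these ideas to work for data that are far from uniform.

*Summing observations.* Take $R_0=16/\epsilon^2$. By Hoeffding's inequality, with probability at least $1-2e^{-n}$, all $2^n$ sample averages $\overline{\phi^\nu}$ are within $2/\sqrt R\le\epsilon/2$ of their means. Fix such a dataset. It satisfies (9).

Let $k$ be the least even integer with $k\ge k_0$ and $2^n(2/\sqrt R)^k\le1$. Since $R\le2^{\sqrt n}$, we have $k=O(n/\log R)$. Let $y$ be the sum over $\mathbb F_2$ of $k$ observations drawn from the dataset with replacement. The mean of $\phi^\nu(y)$ is $c_\nu=(\overline{\phi^\nu})^k\ge0$, and Lemma 3 gives

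$$
\sum_\nu c_\nu\le2^k\Big[\sum_\nu\langle\phi^\nu\rangle^k+2^n(2/\sqrt R)^k\Big]\le3\cdot2^k=:B .
$$

Every $\mu\in\mathcal L$ has $c_\mu\ge\rho:=\epsilon^k$.

*Isolating one operator.* Choose $\ell$ with $4MB\le2^\ell<8MB$. In one *run*, draw uniform vectors $z_1,\dots,z_\ell$. Generate $M$ independent copies of $y$, add to each an independent uniform element of the span of the $z_j$, and apply the parity algorithm for $T$ steps. The addition leaves $c_\nu$ unchanged if $\nu$ is orthogonal to all the $z_j$, and sets it to zero otherwise.

Fix a nonzero $\mu\in\mathcal L$. It survives with probability $2^{-\ell}$. Given that it does, each $\nu\notin\{0,\mu\}$ survives with probability $2^{-\ell}$, because $\mu$ and $\nu$ are linearly independent.

The total variation distance of one sample from $U_{\mu,c_\mu}$ is at most the sum of the other surviving coefficients. Its conditional mean is thus at most $B2^{-\ell}$. For $M$ samples, the conditional mean distance is at most $MB2^{-\ell}\le1/4$. One run therefore returns $\mu$ with probability at least

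$$
2^{-\ell}\left(\tfrac34-\tfrac14\right)\ge\frac1{16MB}.
$$

Perform $32MBn$ runs, and keep $0$ together with the outputs that satisfy $|\overline{\phi^\nu}|\ge\epsilon$. By a union bound, the result equals $\mathcal L$ except with probability at most $2^ne^{-2n}\le e^{-n}$.

*Running time.* The cost is $MB(T+M+N)\,\mathrm{poly}(n)$. Take $b=\lceil\frac12\log_2\log_2R\rceil$. Then

$$
\rho^{-2^b}=2^{O(n/\sqrt{\log R})},\qquad 2^{n/b}=2^{O(n/\log\log R)},\qquad B=2^{O(n/\log R)}.
$$

Together with Appendix D, this proves Theorem 3(ii). ∎

Finally, if fresh observations are used in place of resampling, the same argument works with $k=k_0$, $B=2$ and $\rho=(\epsilon/2)^{k_0}=n^{-O(1)}$. It finds all operators of bias at least $\epsilon/2$, which include $\mathcal L$ under (9). This is the polynomial reduction to noisy parity stated in Section 3.3.
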